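\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R P}
\newcommand{\CP}{\C P}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Tors}{Tors}

\title{A Gromov--Lawson theorem for circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 57S15, 57R85}
\keywords{positive scalar curvature, $S^1$-actions, equivariant bordism}

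\begin{document}

\begin{abstract}
We prove that a closed connected oriented effective $S^1$-manifold of dimension
at least six carries an invariant metric of positive scalar curvature whenever
its space of principal orbits is simply connected and not spin. For general
actions, existence was previously known only on a connected sum of $2^k$ copies
of the manifold, with $k$ unspecified. The main step is to show that, for a large
class of real and complex projective bundles, the oriented bordism class
determines the positive scalar curvature bordism class. We also construct simply
connected non-spin $S^1$-manifolds without invariant metrics of positive scalar
curvature.
\end{abstract}

\maketitle

\section{Introduction}

Gromov and Lawson \cite{GL} proved that every closed simply connected non-spin
manifold of dimension at least five carries a metric of positive scalar
curvature. This paper is about the analogue of their theorem for circle actions.
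Let $M$ be a closed connected oriented effective $S^1$-manifold of dimension at
least six, and let $M_{\max}$ be the union of its principal orbits. We answer two
questions.
\begin{enumerate}
\item Suppose that $M_{\max}/S^1$ is simply connected and not spin. Does $M$ carry
an invariant metric of positive scalar curvature?
\item Does it suffice that $M$ itself is simply connected and not spin?
\end{enumerate}

For free actions both answers are positive, because B\'erard Bergery \cite{BB}
reduced the problem to the orbit space. Hanke \cite[Theorem B]{Ha} obtained
invariant metrics when $M_{\max}$ is simply connected and not spin, provided that
there are no fixed points and that the normal bundles of the singular strata have
compatible complex structures (Condition C).

Actions with fixed points were studied by Wiemeler. He showed that an invariant
metric of positive scalar curvature exists whenever some fixed point component
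has codimension two \cite[Theorem 1.1]{W1}. For semi-free actions on simply
connected manifolds which are non-spin, or spin with an action of odd type, he
found such a metric on the equivariant connected sum of two copies of $M$
\cite[Theorem 1.3]{W1}. (An action is of odd type if it does not lift to the spin
structure.) Later he treated arbitrary isotropy groups. If $\pi_1(M_{\max})=0$,
and $M_{\max}$ is not spin or the action is of odd type, then the sum of $2^k$
copies of $M$ has such a metric for some $k$ \cite[Theorems 1.4 and 1.5]{W2}. To
our knowledge these are the strongest results so far.

In all of these results, except the one on codimension two, the hypotheses imply
that $M_{\max}/S^1$ is simply connected and not spin. We show that no connected
sum and no condition on the isotropy groups is needed.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $M$ be a closed connected oriented effective $S^1$-manifold of dimension at
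least six. If $M_{\max}/S^1$ is simply connected and not spin, then $M$ carries an
invariant metric of positive scalar curvature.
\end{theorem}

\begin{cor}[Corollary \ref{cor:main}]
Let $M$ be a closed simply connected effective $S^1$-manifold of dimension at
least six, in which no stratum with finite isotropy has codimension two. This
holds, for example, if the action is semi-free. If $M$ is not spin, or if the
action is of odd type, then $M$ carries an invariant metric of positive scalar
curvature.
\end{cor}

The second question has a negative answer.

\begin{theorem}[Theorem \ref{thm:example}]
In each dimension $n\geq6$ there is a closed simply connected non-spin
$S^1$-manifold, with isotropy groups $1$ and $\Z_3$, which has no invariant metric
of positive scalar curvature.
\end{theorem}

The other two hypotheses of Theorem \ref{intro:main} are needed as well. This is
shown by the free actions on $S^1\times X$, where $X$ is a simply connected spin
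manifold with $\hat A(X)\neq0$, or the four-manifold $K3\#\overline{\CP^2}$
\cite{Wi}.

We do not settle the case in which $M_{\max}/S^1$ is simply connected and spin.
In view of Stolz's theorem \cite{St}, one expects a single obstruction in
$KO_{n-1}$, where $n=\dim M$. There, Wiemeler's results up to powers of two
\cite[Theorem 1.4]{W1}, \cite[Theorem 1.6]{W2} remain the best that we know.

The difficulty in Theorem \ref{intro:main} lies at the prime two. After the
singular set has been simplified and removed, the boundary of the orbit space is
a null-bordant union of projective bundles with metrics of positive scalar
curvature. One has to fill it in with positive scalar curvature.
Theorem \ref{thm:core} says that this is always possible. That certain projective
bundles generate the oriented bordism ring is classical, and F\"uhring \cite{Fu}
showed that $\CP^2$-bundles suffice. What we need is control of the relations
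between them. We convert fixed point formulas in the style of Conner and Floyd
\cite{CF} into functional equations, and we solve these with Lazard's lemma. The
use of formal group laws to control geometric bordism groups goes back to Quillen
\cite{Qu}; see also Levine and Pandharipande \cite{LP}.

Section \ref{sec:constr} collects the geometric tools, and Section \ref{sec:proj}
proves the theorem on projective bundles. Section \ref{sec:two} treats actions
whose finite isotropy groups have order at most two. In Section
\ref{sec:general} we reduce the general case to this one and prove Theorem
\ref{intro:main}. The examples are constructed in Section \ref{sec:example}.

\section{Constructions of metrics of positive scalar curvature}\label{sec:constr}

We write psc for positive scalar curvature. Groups acting on manifolds are
compact, and metrics are products near the boundary. An isotopy of invariant psc
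metrics can be realized by an invariant psc metric on a cylinder, so boundary
metrics matter only up to isotopy. Discs carry torpedo metrics. These have
non-negative scalar curvature, and positive scalar curvature in dimension at
least three.

Let $\Gamma$ act isometrically on a psc manifold $F$. On a bundle with fibre $F$
and structure group $\Gamma$, the connection metrics with sufficiently small
fibres are psc and are isotopic to each other. We call them \emph{fibre metrics}.
Shrinking totally geodesic psc fibres increases scalar curvature. So if $F$ is
itself an equivariant bundle with a fibre metric and fibre $F'$, then the fibre
metrics defined by $F$ and by $F'$ are isotopic. Projective bundles will carry
fibre metrics unless we say otherwise.

\begin{theorem}[\cite{GL}, \cite{Ga}, \cite{BB}, {\cite[Section 2]{Ha}}]\label{thm:GL}
Let $Y$ be a closed invariant submanifold of codimension at least three in the
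interior of a manifold with an invariant psc metric. The metric can be changed
near $Y$ to an invariant psc metric which is a product near the boundary of a
tubular neighbourhood of $Y$, and which restricts on this boundary to a fibre
metric with round fibres. Equivariant surgeries of codimension at least three
preserve the existence of invariant psc metrics, and change the metric only near
the surgery.
\end{theorem}

Let $S^1$ act freely on $P$ with quotient $X$. An invariant metric has the form
$g=g_X+f^2\eta^2$, where $f$ is a positive function on $X$ and $\eta$ is a
connection form. One has
\begin{equation}\label{eq:scal}
\scal_g=\cS(g_X,f)-\tfrac14f^2|d\eta|^2,\qquad
\cS(g_X,f):=\scal_{g_X}-2\Delta f/f .
\end{equation}
This also holds for actions with finite isotropy groups, where $X$ is an orbifold.
So shortening all orbits by a constant factor preserves psc. If $\cS(g_X,f)>0$,
then $g_X+c^2f^2\eta^2$ is psc for any $\eta$ and all small $c>0$. For
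$d=\dim X\geq2$ we put $\bar g=f^{2/(d-1)}g_X$. The next lemma is a version of
B\'erard Bergery's theorem \cite{BB}.

\begin{lemma}\label{lem:quot}
Let $P$ be a compact free $S^1$-manifold.
\begin{enumerate}
\item If $P$ is closed, $\dim P\geq 3$ and $\cS(g_X,f)>0$, then $\bar g$ is psc.
If $g$ is psc, it is isotopic through invariant psc metrics to
$\bar g+c^2\eta^2$ for small $c$.
\item Let $\dim\partial P\geq3$. An invariant psc metric $g$ on $\partial P$
extends to an invariant psc metric on $P$ if and only if $\bar g$ extends to a psc
metric on $P/S^1$.
\end{enumerate}
Both statements are compatible with the action of a group commuting with $S^1$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ put $g_s=f^{2s/(d-1)}g_X$ and $f_s=f^{1-s}$. The formulas for a
conformal change give
\[
f^{2s/(d-1)}\cS(g_s,f_s)=\cS(g_X,f)+(2-q)|\nabla\log f|^2,
\]
where $q=2(1-s)^2+\frac{d-2}{d-1}s(2-s)\leq2$. Together with \eqref{eq:scal}, this
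proves (1).

In (2) we may therefore assume that the orbits in $\partial P$ have small constant
length. If $g$ extends, the conformal change on $P/S^1$ is constant near the
boundary, and it gives a psc extension of a multiple of $\bar g$. If $\bar g$
extends, we lift the extension using short orbits.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $N$ be a closed oriented psc manifold. Below, $\nu$ runs through the normal
bundles of the fixed point components.
\begin{enumerate}
\item Let $S^1$ act isometrically and semi-freely, and non-trivially on each
component. Then $N$ is oriented psc bordant to $\coprod P(\nu\oplus\C)$. Here
$\nu$ has the complex structure given by the action, and this structure determines
the orientations.
\item Let $\tau$ be an isometric involution whose fixed set has codimension at
least two. Let $k\in\{1,2\}$ be such that $\tau\times(-1)$ preserves the
orientation of $N\times D^k$. Then $(N\times S^{k-1})/(\tau\times(-1))$ is oriented
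psc bordant to $\coprod\RP(\nu\oplus\R^k)$. For $k=1$ the first manifold is $N$.
\end{enumerate}
The bordisms are equivariant for any group which commutes with the given action,
acts isometrically on $N$ and, in (2), acts linearly on $D^k$.
\end{lemma}

\begin{proof}
In (1) take the product metric and the diagonal action on $N\times D^2$. Remove a
neighbourhood of the fixed set by Theorem \ref{thm:GL}, and pass to the quotient by
Lemma \ref{lem:quot}. The new boundary components give the fibre metrics on the
$P(\nu\oplus\C)$. The metric obtained on $(N\times S^1)/S^1=N$ is isotopic to the
given one: after rescaling, it converges to it as the length of the circle tends to
infinity. In (2) do the same with $N\times D^k$, where the quotient map is a
covering.
\end{proof}

The next two lemmas deal with strata of codimension two. They are a variant of the
codimension-two surgery of Hanke \cite{Ha}, which was extended to actions with
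fixed points in \cite{W2}. For the cut-off argument compare \cite{BH}, and for the
smoothing of cone angles compare \cite{LM}.

\begin{lemma}\label{lem:cone}
Let $S$ be closed, let $1\leq m'<m$, and let $(g,f)$ be an orbifold metric and a
positive function on $(D^2/\Z_m)\times S$ with $\cS(g,f)>0$. Then $(g,f)$ can be
changed near $0\times S$, keeping $\cS>0$, so that it is smooth for an orbifold
structure with $\Z_{m'}$ in place of $\Z_m$.
\end{lemma}

\begin{proof}
Lift to $D^2\times S$. By $\Z_m$-invariance, $S$ is totally geodesic and $df$
vanishes in the normal directions. So in Fermi coordinates $(g,f)$ has the same
$1$-jet along $S$ as
\[
g'=g_S+dr^2+h(r)^2(d\varphi+\alpha)^2,\qquad f'=f|_S,\qquad
h(r)=\Lambda^{-1}\sin\Lambda r,
\]
where $\alpha$ is the normal connection. For any function $h$ one has
\begin{equation}\label{eq:cap}
\cS(g',f')=\cS(g_S,f|_S)-2h''/h-\tfrac14h^2|d\alpha|^2 .
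\end{equation}
Choose $\Lambda$ so large that this is positive whenever $h\leq1$ and
$-h''/h\geq\Lambda^2/2$.

For a fixed $1$-jet, $\cS$ is affine in the second derivatives. So along $S$ it is
positive for all convex combinations of the two pairs. Choose a cut-off function
$\chi(r)$ which equals $1$ near $0$, vanishes for $r\geq\epsilon$, and satisfies
$r|\chi'|,r^2|\chi''|\leq\epsilon$. The two pairs differ by $O(r^2)$. So the
$2$-jet of $(g,f)+\chi\cdot(g'-g,f'-f)$ is within $O(\epsilon)$ of that of a convex
combination. We may therefore assume that $(g,f)=(g',f')$ near $S$.

On the quotient, $h$ and $\alpha$ are replaced by $h/m$ and $m\alpha$. For small
$r_1$, replace $h/m$ on $r\leq r_1$ by the function
$(m'\Lambda')^{-1}\sin\Lambda'(r-r_0)$, $r\geq r_0$, which agrees with it to first
order at $r_1$. This function exists because the slope of $h/m$ is less than
$1/m'$. Moreover $\Lambda'\to\infty$ as $r_1\to0$. Smooth the jump of the second
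derivative at $r_1$. By \eqref{eq:cap} the result has $\cS>0$ if $r_1$ is small,
and its cone angle is $2\pi/m'$.
\end{proof}

\begin{lemma}\label{lem:refill}
Let $Y$ be a closed effective $S^1$-manifold with an invariant psc metric and with
no fixed point component of codimension two. Let
$U=(S^1\times_{\Z_m}D^2)\times S\subset Y$ be an invariant submanifold of
codimension zero, where $m\geq1$ and $S$ is closed. Let $Y'$ arise by replacing $U$
with $S^1\times D^2\times S$, along an equivariant diffeomorphism of the boundaries
which covers the identification $(\partial D^2/\Z_m)\times S=\partial D^2\times S$.
Then $Y'$ has an invariant psc metric.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:GL} we may assume that the metric is a product near
$\partial Y_0$, where $Y_0\supset U$ is the complement of a neighbourhood of the
fixed set. On $Y_0$ it has the form $g_X+f^2\eta^2$. If $m>1$, apply Lemma
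\ref{lem:cone} with $m'=1$ to $U/S^1$. Extend $\eta$ in any way over the new piece.
For small $c$ the metric $g_X+c^2f^2\eta^2$ on the modified $Y_0$ is psc by
\eqref{eq:scal}. On $\partial Y_0$ it is isotopic to the old metric, by letting $c$
increase to $1$. So the neighbourhood of the fixed set can be glued back.
\end{proof}

\section{Projective bundles}\label{sec:proj}

Let $\Omega_*$ and $\mathfrak N_*$ be the oriented and unoriented bordism rings. Let
$\Pos_*$ be the $\Omega_*$-module of closed oriented psc manifolds modulo psc
bordism. A subscript $+$ denotes the part of positive degree.

Let $\omega$ be a real line bundle over a space or pair $Z$. Then
$\Omega_*(Z;\omega)$ is the bordism group of manifolds $B\to Z$ with an isomorphism
$\det TB\cong\omega$. The group $W_*(Z;\omega)$ is defined in the same way, using a
further map $u\colon B\to S^1$ and an isomorphism $\det TB\cong\omega\otimes u^*\mu$,
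where $\mu$ is the M\"obius bundle. Multiplication in $S^1$ makes
$W_*=W_*(\mathrm{pt})$ a ring and $W_*(Z;\omega)$ a module over it. For a class
$B$ in $W_*(Z;\omega)$ we write $\partial B$ for a regular fibre of $u$. We use the
following classical facts \cite{Wa}, \cite[Chapters VIII and IX]{Sto}.
\begin{enumerate}
\item[(B1)] All torsion in $\Omega_*$ has order two. The ring $\Omega_*/\Tors$ is
polynomial, with one generator in each positive degree divisible by four. It is
generated by complex projective spaces and Milnor hypersurfaces. Localized at two,
$MSO$ is a wedge of suspensions of $H\Z_{(2)}$ and $H\F_2$.
\item[(B2)] There is an exact sequence
\[
\Omega_n(Z;\omega)\xrightarrow{2}\Omega_n(Z;\omega)\to W_n(Z;\omega)
\xrightarrow{\partial}\Omega_{n-1}(Z;\omega)\xrightarrow{2}\Omega_{n-1}(Z;\omega).
\]
\item[(B3)] $W_*$ is a subring of $\mathfrak N_*$. It is polynomial over $\F_2$, with
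one generator in each degree $n\geq4$ such that $n+1$ is not a power of two.
\end{enumerate}
By (B1) and (B2), $W_*(Z;\omega)$ is a free $W_*$-module, and the fundamental class
identifies $W_*(Z;\omega)/W_+W_*(Z;\omega)$ with $H_*(Z;\F_2)$.

We consider three kinds of \emph{model fibres} $F$, with groups $\Gamma$:
\begin{itemize}
\item $\RP^{r-1}$ with $\Gamma=O(r)$, for even $r\geq4$;
\item $\CP^{k-1}$ with $\Gamma=U(k)$, for $k\geq3$;
\item $\CP^2$ with $\Gamma=O(1)^3\times\Z_2$, where $\Z_2$ acts by complex conjugation.
\end{itemize}
In each case let $\omega$ be the line bundle over $B\Gamma$ given by the action on
the orientations of $F$. Put
\[
\cD_n=\bigoplus_{(F,\Gamma)}W_{n-\dim F}(B\Gamma;\omega).
\]
Let $\tot\colon\cD_n\to W_n$ send $B$ to the total space of the $F$-bundle over $B$.
Let $\beta\colon\cD_n\to\Pos_{n-1}$ send $B$ to the $F$-bundle over $\partial B$.
Put $\cT=\beta(\cD)$. Finally, let $\cP\subset\Pos_*$ be generated by $\cT$ and by
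all complex projective bundles $P(E)$ over closed oriented manifolds, with $E$ of
rank at least two. Those of rank two represent zero, because they bound
$D^3$-bundles.

\begin{theorem}\label{thm:core}
The forgetful map $\cP_n\to\Omega_n$ is an isomorphism for all $n>0$.
\end{theorem}

We treat the torsion and the torsion-free part separately. Both cases use Lazard's
lemma \cite{La}. It concerns a homogeneous polynomial $G(a,b)$ of degree $m\geq2$
with coefficients in an abelian group. If $G$ is symmetric and
\begin{equation}\label{eq:cocycle}
G(a,b)+G(a+b,c)=G(b,c)+G(a,b+c),
\end{equation}
then $G$ is a group element times $C_m$. Here $C_m$ is $(a+b)^m-a^m-b^m$ divided by
the greatest common divisor of its coefficients. If $m$ is a power of two, then
$C_m\equiv(ab)^{m/2}$ modulo two.

We also need a consequence of Lemma \ref{lem:fix}(1). Let $\ell$ denote tautological
line bundles, and let $S^1$ act by scalars on the second summand of
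$E_1\oplus E_2$. Then, fibrewise and equivariantly,
\begin{equation}\label{eq:cx}
[P(E_1\oplus E_2)]=[P(\ell\oplus E_2)\to P(E_1)]+[P(\ell\oplus E_1)\to P(E_2)].
\end{equation}
All orientations here are the complex ones. Along $P(E_2)$ the complex structure of
the normal bundle has to be conjugated, but this changes the orientations of base
and fibre by the same sign.

\subsection{The torsion part}

\begin{prop}\label{prop:mod2}
The image of $\tot$ is $W_+$, and $\ker\tot\subset\ker\beta$.
\end{prop}

We first solve the functional equation which arises in the proof. Let $h_k$ be the
complete symmetric polynomial of degree $k$. Thus $h_{m-r+1}(t_1,\dots,t_r)$ is the
divided difference of $X^m$ at the points $t_i$. Put
$\Delta(x,y,z)=(x+y)(x+z)(y+z)$.

\begin{lemma}\label{lem:poly}
Let $n\geq4$. Let $\delta,\theta\in\F_2[t_0,\dots,t_3]$ be symmetric, invariant under
simultaneous translation of the variables, and homogeneous of degrees $n-3$ and
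$n-4$. Suppose that, with $x=(x_0,x_1,x_2)$,
\begin{equation}\label{eq:C}
\Delta(x)\bigl(\theta(t,x)+\theta(t',x)\bigr)
=(t+t')\sum_{j<k}(x_j+x_k)\,\delta(t,t',x_j,x_k).
\end{equation}
\begin{enumerate}
\item If $\theta=0$ and $\delta\neq0$, then $n$ is a power of two and $\delta=h_{n-3}$.
\item The polynomials $\theta$ which occur form a space of dimension at most one.
This space is zero if $n+1$ is a power of two.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=\delta+(t_0+t_1+t_2+t_3)\theta$ and
\[
E(y,z)=yz(y+z)\theta(0,0,y,z),\qquad R(y,z)=yz\,\zeta(0,0,y,z).
\]
For $t=0$, $t'=u$ and $x=(0,y,z)$, equation \eqref{eq:C} becomes
\begin{multline}\label{eq:one}
\Delta(u,y,z)\theta(0,u,y,z)+E(y,z)+E(u,y)+E(u,z)\\
=u(y+z)\zeta(0,u,y,z)+R(u,y)+R(u,z).
\end{multline}
The left side is symmetric in $u,y,z$. Exchanging $u$ and $y$ on the right gives
\[
(u+y)\zeta(0,u,y,z)=u\zeta(0,0,u,z)+y\zeta(0,0,y,z).
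\]
Write $\zeta(0,0,0,y)=cy^{n-3}$. The last identity, used first with $z=0$ and then in
general, gives $\zeta(0,u,y,z)=c\,h_{n-3}(u,y,z)$.

Suppose that $c\neq0$. Then $\zeta$ is the divided difference of $(X+t_0)^n$ at
$t_0,\dots,t_3$. By symmetry it is also that of $(X+t_1)^n$. Taking $t_0=0$ and
$t_1=u$ we get
\[
\sum_{3\leq k<n}\binom nk u^{n-k}h_{k-3}(u,y,z)=0.
\]
By comparing the highest powers of $z$, all these binomial coefficients are even. So
$n$ is a power of two, and $\zeta=h_{n-3}$. This proves (1).

For either value of $c$ the right side of \eqref{eq:one} vanishes. Hence
\begin{equation}\label{eq:three}
\Delta(u,y,z)\theta(0,u,y,z)=E(y,z)+E(u,y)+E(u,z).
\end{equation}
In particular $\theta_0(y,z)=\theta(0,0,y,z)$ determines $\theta$. Since
$\theta(0,u,y+u,z+u)=\theta(0,u,y,z)$, we also have
\[
yz(y+z)\theta(0,u,y,z)=E(y+u,z+u)+E(u,u+y)+E(u,u+z).
\]
Multiply this by $(y+u)(z+u)$, multiply \eqref{eq:three} by $yz$, and add. We find
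that $H=yzE$ has the following property: no monomial of $H(y+u,z+u)+H(y,z)$ is
divisible by $y^2z^2$.

Symmetry and translation invariance give $(\partial_y+\partial_z)\theta_0=0$. So
$\theta_0$ is a polynomial in $y+z$ and $(yz)^2$. Therefore $H=(y+z)G^2$ if $n$ is
even, and $H=G^2$ if $n$ is odd. Here $G$ is symmetric, divisible by $yz$, and of
degree $m=\lceil n/2\rceil$. For odd $n$ it is also divisible by $y+z$. In both cases
no monomial of $G(y+u,z+u)+G(y,z)$ is divisible by $yz$. This means that
\begin{equation}\label{eq:G}
G(y+u,z+u)+G(y,z)=G(y+u,u)+G(u,z+u)+G(u,u).
\end{equation}

Putting $z=y$ shows that $G(y,y)$ is additive. So it vanishes unless $m$ is a power of
two and $n$ is even. If $G(y,y)=0$, then putting $z=u$ gives $G(y+u,u)=G(y,u)$. Then
\eqref{eq:G} with $(y,z,u)=(a,b+c,b)$ is \eqref{eq:cocycle}. So $G$ is a multiple of
$C_m$. If $m$ is a power of two, this multiple is zero, because $C_m(y,y)\neq0$.

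Thus, if $m$ is not a power of two, $G$ is a multiple of $C_m$. If $m$ is a power of
two, $G$ is determined by $G(y,y)$, which vanishes for odd $n$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mod2}]
\emph{Generators.} Let $n\geq5$, and suppose that neither $n$ nor $n+1$ is a power of
two. By Lucas' theorem there is an even $r$ with $4\leq r\leq n$ such that
$\binom{n-1}{r-2}$ is even. Choose $B\in W_{n-r+1}(BO(1);\omega)$, where $\omega$ is
the universal line bundle, with $w_1(\omega)^{n-r+1}[B]=1$. The power sum
Stiefel--Whitney number of $\RP(\omega\oplus\R^{r-1})\to B$ is
\[
s_n=(r-1)+\binom{n-1}{r-2}=1 .
\]
So this manifold is indecomposable in $\mathfrak N_*$. If $n\geq4$ is a power of two,
take $\CP^{n/2}$, which is bordant to $(\RP^{n/2})^2$. These classes $\tot(y_n)$ are
algebraically independent. By (B3) they are polynomial generators of $W_*$. As $\tot$
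is $W_*$-linear, its image is $W_+$.

\emph{Products.} Put $\cN=\ker\tot\cap\ker\beta$. For $x,y\in\cD$ we have
\begin{equation}\label{eq:comm}
\tot(x)\,y\equiv\tot(y)\,x\mod\cN .
\end{equation}
Indeed, suppose that $x$ and $y$ have fibres $F,F'$ and bases $B,B'$. Then $\beta$
sends both sides to the $(F\times F')$-bundle over $\partial(B\times B')$, and both
metrics are isotopic to the fibre metric for $F\times F'$. By \eqref{eq:comm} we have
$W_+\cN\subset\cN$. So $\cG=\cD/\cN$ is a $W_*$-module. Put $Q=\cG/W_+\cG$. We claim:
\begin{equation}\label{eq:claim}
\dim Q_n\leq1,\quad\text{and }Q_n=0\text{ if $n\leq3$ or $n+1$ is a power of two.}
\end{equation}
Granting this, the $y_n$ span $Q$. So $\cG$ is spanned by the elements
$\tot(y_{n_1})\cdots\tot(y_{n_{k-1}})\,y_{n_k}$. By \eqref{eq:comm} these do not
depend on the order of the indices, and they map to a basis of $W_+$. Hence $\tot$ is
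injective on $\cG$, as required.

\emph{Relations.} In degrees $n\leq3$ the only class in $\cD$ is $\RP^3$ over a point,
and it lies in $\cN$. Let $n\geq4$ and let $\chi\colon Q_n\to\F_2$ be linear. On each
summand of $\cD_n$ it is given by evaluating a class in $H^*(B\Gamma;\F_2)$ on the base.
For the three kinds of model fibres we call these classes
\[
\delta_r(t_1,\dots,t_r),\qquad\kappa_k,\qquad\tilde\theta(x_0,x_1,x_2;w).
\]
The variables are first Stiefel--Whitney classes, and $w$ belongs to the conjugation.

Consider an equivariant psc bordism between equivariant bundles of model fibres. It can
be spread over any base $B$, with $u$ pulled back from $B$, and then restricted to
$\partial B$. So it gives a relation modulo $\cN$, and hence an identity between fibre
integrals of these classes. We use the following identities.

First, $\delta_r$ is symmetric. It is translation invariant, because
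$\RP(V\otimes\ell)=\RP(V)$. Likewise $\tilde\theta$ is symmetric and translation
invariant in the $x_i$. Conjugating $\Gamma$ by the isometry $\operatorname{diag}(i,1,1)$
shows that $\tilde\theta$ is also invariant under $x_0\mapsto x_0+w$. Put
\[
\theta(t,x_0,x_1,x_2)=\tilde\theta(x_0,x_1,x_2;t+x_0+x_1+x_2).
\]
Then $\theta$ is translation invariant and symmetric in the $x_i$, and
$\theta(t,x_0,x_1,x_2)=\theta(x_0,t,x_2,x_1)$. So $\theta$ is symmetric in all four
variables.

Secondly, let $V_1,V_2$ have odd ranks $r_1,r_2\geq3$. Apply Lemma \ref{lem:fix}(2) with
$k=1$ to the involution $(1,-1)$ of $\RP(V_1\oplus V_2)$. This gives
\begin{equation}\label{eq:real}
\delta_{r_1+r_2}(V_1\oplus V_2)=\int_{\RP(V_1)}\delta_{r_2+1}(\ell\otimes V_2\oplus\R)
+\int_{\RP(V_2)}\delta_{r_1+1}(\ell\otimes V_1\oplus\R).
\end{equation}
Taking $r_1=3$, we see that $\delta_4$ determines all $\delta_r$ linearly.

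Thirdly, $\kappa_3$ restricts injectively to $BO(1)^3$, where it equals
$\tilde\theta(x;0)$. By \eqref{eq:cx}, with $E_1$ of rank two, $\kappa_3$ determines all
$\kappa_k$ linearly.

Finally, apply Lemma \ref{lem:fix}(2) with $k=2$ to complex conjugation on $\CP^2$. Let an
extra group $O(1)^2$, with variables $s,s'$, act on $D^2$. One end of the bordism is a
$\CP^2$-bundle over $\RP^1$, in which $w$ is shifted by the tautological class. The other
end is an $\RP^3$-bundle over $\RP^2$, whose normal bundle in $\CP^2$ is the tangent bundle
twisted by $w$. Computing both fibre integrals by localization gives
\[
\frac{\tilde\theta(x;w+s)+\tilde\theta(x;w+s')}{s+s'}
=\sum_{i=0}^2\frac{\delta_4(x_i+x_j+w,\,x_i+x_k+w,\,s,\,s')}{(x_i+x_j)(x_i+x_k)},
\]
where $\{i,j,k\}=\{0,1,2\}$. Put $t=s+w+\sum x_i$ and $t'=s'+w+\sum x_i$, and translate the
arguments of $\delta_4$ by $w+\sum x_i$. The result is \eqref{eq:C} with $\delta=\delta_4$.

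\emph{Conclusion.} By Lemma \ref{lem:poly}(2), claim \eqref{eq:claim} follows if $\theta=0$
implies $\chi=0$. So let $\theta=0$. Then all $\kappa_k$ vanish, and it remains to show that
$\delta_4=0$. Otherwise $n$ is a power of two and $\delta_4=h_{n-3}$. Let $x$ and $y$ be the
tautological classes on $\RP(V_1)$ and $\RP(V_2)$. Since
$(x+y)^{n-1}=\sum_ix^iy^{n-1-i}$, we have
\[
\int_{\RP(V_1)}h_{n-r_2}(\ell\otimes V_2\oplus\R)
=\int_{\RP(V_1)}\int_{\RP(V_2)}(x+y)^{n-1}=h_{n-r_1-r_2+1}(V_1\oplus V_2).
\]
By induction, \eqref{eq:real} now gives $\delta_r=(r/2-1)h_{n-r+1}$. In particular
$\delta_n=h_1$. So $\chi$ is non-zero on the bundle $\RP(\mu\oplus\R^{n-1})\to S^1$, with
$u$ the identity.

But this bundle lies in $\cN$. Its image under $\beta$ is the round $\RP^{n-1}$, which bounds
a disc bundle over $\CP^{n/2-1}$ with psc. With $v=w_1(\mu)$, its total Stiefel--Whitney
class is $(1+x)^n+v(1+x)^{n-1}$. So $w_i$ is divisible by $v$ for $0<i<n$. Since $v^2=0$ and
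the Euler characteristic is zero, all its Stiefel--Whitney numbers vanish. This contradiction
completes the proof.
\end{proof}

\subsection{The torsion-free part}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Write $|x|\in\Omega_*$ for the class underlying $x\in\Pos_*$. By (B2) and Proposition
\ref{prop:mod2}, $\cT$ maps onto $\partial W_+=\Tors\Omega_*$. By (B1), the complex
projective bundles map onto $\Omega_+/\Tors$. So every class in $\Omega_+$ is represented by
bundles of model fibres over $\omega$-oriented bases.

Suppose that $|\beta(y)|=0$. Then $\partial\tot(y)=0$, so $\tot(y)$ comes from $\Omega_+$.
Hence $\tot(y)=\tot(y')$ for some $y'$ on whose bases $u$ is constant. Proposition
\ref{prop:mod2} gives $\beta(y)=\beta(y')=0$. Thus $\cT\cong\Tors\Omega_*$.

It remains to show that $\cP/\cT\to\Omega_+/\Tors$ is injective. Both $\cT$ and $\cP$ are
$\Omega_*$-modules. A torsion class has the form $\partial a$ with $a\in W_*$, so it multiplies
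$\cP$ into $\cT$. Put $Q=\cP/(\cT+\Omega_+\cP)$. We claim that $Q_n$ is cyclic if $4$ divides
$n$, and zero otherwise.

The module $\Omega_*(BU(k))$ is generated by sums of line bundles over products of complex
projective spaces. So $Q_n=0$ for odd $n$. Let $n\equiv2\bmod4$; we may assume $n\geq6$.
Complex conjugation acts on the projectivization of such a sum as an orientation-reversing
involution. It is isometric for a suitable fibre metric, and its fixed set has codimension
$n/2$. By Lemma \ref{lem:fix}(2) we obtain a sum of bundles $\RP(\nu\oplus\R)$. Reflection in
$\R$ shows that their bases have order at most two in $\Omega_*(BO(n/2+1);\omega)$. By (B2)
they lie in $\cT$. So $Q_n=0$.

Now let $4$ divide $n$. For the torus $T^k$ we have
$\Omega_*(BT^k)\otimes_{\Omega_*}\Z=H_*(BT^k)$. So the classes in $Q_n$ of the bundles
$P(L_1\oplus\dots\oplus L_k)$ are given by a homogeneous polynomial
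$\kappa_k(x_1,\dots,x_k)$ with coefficients in $Q_n$, evaluated on the first Chern classes. It
is symmetric and translation invariant. By \eqref{eq:cx}, $Q_n$ is generated by the
coefficients of $\kappa_3$.

Write $x_{ji}=x_j-x_i$ and $f_{ijk}=x_{ji}x_{ki}x_{kj}\,\kappa_3(x_i,x_j,x_k)$. Apply
\eqref{eq:cx} to the splittings $12|34$ and $13|24$. Integration over $P(L_1\oplus L_2)$ sends
$\phi(c_1(\ell))$ to $(\phi(x_1)-\phi(x_2))/x_{21}$. So we get two expressions for
$\kappa_4\prod_{i<j}x_{ji}$:
\begin{align*}
&f_{134}x_{32}x_{42}-f_{234}x_{31}x_{41}+f_{123}x_{41}x_{42}-f_{124}x_{31}x_{32},\\
&f_{124}x_{32}x_{43}-f_{234}x_{21}x_{41}+f_{123}x_{41}x_{43}-f_{134}x_{21}x_{32}.
\end{align*}
Their difference is $x_{32}x_{41}(f_{134}-f_{234}+f_{123}-f_{124})$. Multiplication by
$x_{32}x_{41}$ is injective, so the bracket vanishes. Regard $f_{123}$ as a polynomial
$f(x_1,x_2,x_3)$. Then $G(a,b)=f(0,a,a+b)$ satisfies \eqref{eq:cocycle}. It is symmetric,
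because $f$ is alternating, translation invariant and of odd degree $n/2+1$. By Lazard's lemma
the coefficients of $f$ lie in a cyclic group. Hence so do those of $\kappa_3$, which proves
the claim.

Choose combinations $z_{4k}$ of complex projective bundles which generate the groups $Q_{4k}$.
They generate $\cP/\cT$ as a module over $\Omega_*/\Tors$. So the $|z_{4k}|$ generate the ideal
$\Omega_+/\Tors$, and by (B1) they are polynomial generators. As in \eqref{eq:comm} we have
$|z_i|z_j=|z_j|z_i$. Therefore $\cP/\cT$ is spanned by monomials which map bijectively to a
basis of $\Omega_+/\Tors$.
\end{proof}

\section{Actions whose finite isotropy groups have order at most two}\label{sec:two}

Call an $S^1$-manifold \emph{admissible} if it is oriented, the action is effective on each
component, and no fixed point component has codimension two. The same term is used for
bordisms. The goal of this section is the following statement.

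\begin{prop}\label{prop:two}
Let $M$ be a closed admissible $S^1$-manifold of dimension $n\geq6$ whose finite isotropy groups
have order at most two. Then $M$ is admissibly bordant to a manifold with an invariant psc metric.
\end{prop}

We have to understand the normal bundle of $M^{\Z_2}$, which need not be complex. Let
$K=S^1\cdot O(2r)\subset U(2r)$, where $S^1$ denotes the scalars. Let $L=S^1\cdot U(r)$, using
$U(r)\subset O(2r)$. Let $T_0=SO(2)^r$ and $T=S^1\cdot T_0$. The character $zA\mapsto\det A$
defines a line bundle $\omega$ over $BK$, which is trivial over $BL$. Let $\rho\in O(2r)$ be the
reflection in the first coordinate. There are maps
\[
i\colon BO(2r)\to(BK,BL),\qquad j\colon BT\times(I,\partial I)\to(BK,BL).
\]
The first is induced by the inclusion. The second classifies the $K$-bundle induced from the
universal $T$-bundle. At one end we take its standard $L$-reduction, and at the other end the
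translate of this reduction by $\rho$.

\begin{lemma}\label{lem:gen}
The group $\Omega_*(BK,BL;\omega)$ is generated by $\im j_*$ and $i_*\partial W_*(BO(2r);\omega)$.
\end{lemma}

\begin{proof}
Write $Z=(BK,BL)$. Let $\lambda$ be the class of the character $zA\mapsto z^2$. The weights of
$\C^{2r}$ on $T$ are $x_k$ and $\lambda-x_k$, for $1\leq k\leq r$. The ring $H^*(BL)$ consists of
the polynomials in $\lambda$ and the $x_k$ which are symmetric in the $x_k$. The reflection $\rho$
acts by $x_1\mapsto\lambda-x_1$.

\emph{Odd primes.} With coefficients in $\F_p$, $p$ odd, $BK$ has the cohomology of
$BO(2r)\times BS^1$. So the $\omega$-twisted cohomology of $BK$ maps isomorphically onto
$\{b\in H^*(BL):\rho^*b=-b\}$. Hence the twisted cohomology of $Z$ is concentrated in odd degrees.
Up to sign, $j^*$ sends the coboundary of $b$ to the suspension of $b+\rho^*b$, so $j^*$ is
injective. It follows that $j_*$ is onto in twisted homology with two inverted. The bordism spectral
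sequences collapse for parity reasons, so $j_*$ is also onto in bordism with two inverted.

\emph{Cohomology modulo two.} From now on cohomology has coefficients in $\F_2$. The following
description of $H^*(BK)$ is due to Holla and Nitsure \cite{HN}. The map $BO(2r)\to BK$ is a circle
bundle with Euler class $\lambda$. Put $A=H^*(BO(2r))=\F_2[w_1,\dots,w_{2r}]$, and let
$\tau\colon A\to H^{*-1}(BK)$ be fibre integration. Its composite with the pullback to $A$ is the
derivation $s$ with $sw_{2k}=w_{2k-1}$ and $sw_{2k-1}=0$. It is induced by the circle action on
$BO(2r)$, so it commutes with $Sq^1$. One has
\[
\ker s=A_0\oplus\im s,\qquad A_0=\F_2[w_2^2,\dots,w_{2r}^2].
\]

The Chern class $c_{2k}$ of $\C^{2r}$ pulls back to $w_{2k}^2$. The Gysin sequence and induction on
the degree therefore give $H^*(BK)=C+\im\tau$, where $C=\F_2[\lambda,c_2,\dots,c_{2r}]$, and
$\lambda\im\tau=0$. On $BT$ the total Chern class is $\prod(1+\lambda+y_k)$ with
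$y_k=x_k(\lambda+x_k)$. So $C$ restricts isomorphically onto the $\rho$-invariant elements of
$H^*(BL)$, while $\im\tau$ restricts to zero. The kernel of the pullback to $A$ is $\lambda C$. We
obtain an exact sequence
\[
0\to H^{*-1}(BL)/C\to H^*(Z)\xrightarrow{i^*}\im s\to0 .
\]
The map $j^*$ is injective on the first term. Hence
\begin{equation}\label{eq:inj}
i^*a=0\ \text{ and }\ j^*a=0\quad\Longrightarrow\quad a=0.
\end{equation}

\emph{The Bockstein.} Let $d=Sq^1+w_1(\omega)$ be the twisted Bockstein. On $A$ it commutes with $s$,
and $dw_{2k}=w_{2k+1}$. We claim that
\begin{equation}\label{eq:ds}
\ker d\cap\im s\subset d(\im s)+\sum_{k=1}^rw_{2k-1}A_0 .
\end{equation}
The complex $(A,d)$ is the tensor product of the complexes $(\F_2[w_{2k},Sq^1w_{2k}],Sq^1)$, $k<r$,
with $\F_2[w_1,w_{2r}]$. On the last factor $d(w_1^aw_{2r}^b)=(a+b+1)w_1^{a+1}w_{2r}^b$. So
$\ker d=\im d\oplus w_{2r}A_0$. Restriction to $BT_0$ kills $\im s$ and $\im d$, and is injective on
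$w_{2r}A_0$. So any $a\in\ker d\cap\im s$ has the form $a=dc$.

Now $sc$ lies in $\ker d\cap\im s$ and has smaller degree than $a$. By induction,
$sc=s(db+\sum w_{2k}p_k)$ for some $b\in A$ and $p_k\in A_0$. Hence
$c=db+\sum w_{2k}p_k+p_0+sc'$ with $p_0\in A_0$. Applying $d$ proves \eqref{eq:ds}.

Next we show, for $a\in H^*(Z)$, that
\begin{equation}\label{eq:bock}
da=0\ \text{ and }\ j^*a=0\quad\Longrightarrow\quad a\in\im d .
\end{equation}
We have $j^*d=0$. So by \eqref{eq:ds} we may assume that $i^*a=\sum w_{2k-1}p_k$ with $p_k\in A_0$. The
mapping torus of $\rho$ on $BT_0$ carries an $O(2r)$-bundle. Cutting it open along a fibre gives a
restriction of $j$. So $i^*a$ pulls back to zero on the mapping torus. The cohomology of the mapping
torus is $\F_2[v,x_1,\dots,x_r]/(v^2)$, with $\deg v=1$, and the bundle has total Stiefel--Whitney class
$(1+v+x_1)\prod_{k\geq2}(1+x_k)$. Thus
\[
w_{2k}\mapsto e_k(x_1,\dots,x_r),\qquad w_{2k-1}\mapsto v\,e_{k-1}(x_2,\dots,x_r),
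\]
where the $e_k$ are the elementary symmetric polynomials. The $e_{k-1}(x_2,\dots,x_r)$ are triangularly
related to $1,x_1,\dots,x_1^{r-1}$. So they are linearly independent over the symmetric polynomials in
$x_1,\dots,x_r$. Hence all $p_k$ vanish, and $a=0$ by \eqref{eq:inj}. This proves \eqref{eq:bock}.

\emph{The prime two.} The twisted homology of $Z$ with coefficients in $\Z_{(2)}$ is generated by
$\im j_*$ and elements of order two. Otherwise some non-zero homomorphism to $\F_2$ would vanish on all
of these. It would be given by a class $a$ with $j^*a=0$ and $da=0$. By \eqref{eq:bock} we have
$a\in\im d$, so $a$ vanishes on all integral classes, a contradiction.

By the splitting of $MSO$ in (B1), the group $\Omega_*(Z;\omega)_{(2)}$ is also generated by $\im j_*$
and elements of order two. The latter lie in $\partial W_*(Z;\omega)$. By \eqref{eq:inj},
$W_*(Z;\omega)$ is generated by the images of $i_*$ and $j_*$. The lemma follows.
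\end{proof}

A \emph{datum} is a pair $(F,\nu)$ of the following kind. The closed $S^1$-manifold $F$ has isotropy
groups $\Z_2$ and $S^1$ only, and none of its components is fixed. The $S^1$-vector bundle $\nu\to F$ has
rank $2r\geq2$ and an oriented total space, and the action on $S(\nu)$ is free. Bordisms of data are
defined in the same way. Call a datum \emph{good} if $D(\nu)$ has an invariant psc metric whose boundary
metric $g$ satisfies $[S(\nu)/S^1,\bar g]\in\cP$.

\begin{lemma}\label{lem:good}
Every datum with $\dim D(\nu)=n\geq6$ is bordant to a good one.
\end{lemma}

\begin{proof}
We begin with a criterion. Suppose that $\nu$ has an invariant complex structure, and that $D(\nu)$ has a
psc metric invariant under both $S^1$ and the unit scalars $U(1)$. Then the datum is good. Indeed, $S^1$
has weights $\pm1$ on the fibres over fixed points, and its isotropy group on $F$ is $\{\pm1\}$ elsewhere.
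So $U(1)/\{\pm1\}$ acts semi-freely on $S(\nu)/S^1$, and non-trivially on each component. Now apply Lemma
\ref{lem:fix}(1).

Let $Y\subset F$ be a fixed component whose normal bundle $N$ in $F$ has complex rank $k\geq2$. Put
$F'=P(N\oplus\C)$, and let $\nu'$ be the pullback of the complex bundle $\nu|_Y$. Then $D(\nu')$ is a
bundle over $Y$ with psc fibre $\CP^k\times D^{2r}$. So $(F',\nu')$ is good by the criterion. The two data
agree near $Y$, and the other fixed component of $F'$ has codimension two in $F'$. Gluing them along this
neighbourhood, we reduce to the case that all fixed components have codimension two in $F$.

In this case $B=F/S^1$ is a manifold with boundary $F^{S^1}$. Over the interior of $B$ the orthonormal
frame bundle of $\nu$ is a principal $K$-bundle. Near $F^{S^1}$, the total space of $\nu$ is a bundle over
$\partial B$ whose fibre is the representation with weights $(2,1,\dots,1)$. The automorphism group of this
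representation is $L$. So $(F,\nu)$ defines a class in $\Omega_{n-2r-1}(BK,BL;\omega)$. The construction can
be reversed, both for manifolds and for bordisms. By Lemma \ref{lem:gen} there are two cases to consider.

For a class in $\im j_*$, the manifold $D(\nu)$ is a bundle with structure group $T$ over a closed manifold.
Its fibre is a $D^{2r}$-bundle over $S^2$. The round metric on $S^2$ and small torpedo metrics give a
$T$-invariant psc metric on this fibre, and hence on $D(\nu)$. The group $T$ contains $S^1$ and the diagonal
circle of $T_0$, which defines a complex structure on $\nu$. So the criterion applies.

For a class in $i_*\partial W_*(BO(2r);\omega)$, we have $D(\nu)=S^1\times_{\Z_2}D(V)$ and
$S(\nu)/S^1=\RP(V)$, for a real vector bundle $V\to B$. If $r\geq2$, take a fibre metric on $D(V)$. The
boundary class then lies in $\cT$.

Let $r=1$. Since $BO(1)^2\to BO(2)$ is onto in homology modulo two, the class comes from
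$\Omega_{n-3}(BO(1)^2;\omega)\cong\mathfrak N_{n-3}(BO(1))$. This group is generated by products of real
projective spaces and real Milnor hypersurfaces. As $n-3\geq3$, we may assume that $B$ is psc. Small torpedo
fibres then give a psc metric on $D(V)$. The circle bundle $\RP(V)$ bounds its own disc bundle with psc, so
the boundary class is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Consider the components of $M^{\Z_2}$. If $S^1$ fixes such a component, its normal bundle $\nu$ is complex of
rank at least two, with all weights one. Then $D(\nu)$ has a fibre metric, and the boundary class $[P(\nu)]$
lies in $\cP$. The other components form data. Attach to $M\times I$ the disc bundles over the bordisms from
Lemma \ref{lem:good}. This gives an admissible bordism from $M$ to a manifold $D\cup P$. Here $P$ is a free
$S^1$-manifold, and $D$ has an invariant psc metric whose boundary metric $g$ satisfies
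$[\partial D/S^1,\bar g]\in\cP$.

Put $X=P/S^1$, so that $\dim X\geq5$. By equivariant surgeries in the interior of $P$ we make $X$ connected
and simply connected. We make it non-spin by adding a summand $S^1\times N$ to $P$, where $N$ is the
non-trivial $S^{n-3}$-bundle over $S^2$. These changes preserve the admissible bordism class.

The manifold $\partial X$ is null-bordant. By Theorem \ref{thm:core}, $(\partial X,\bar g)$ is the boundary of
an oriented psc manifold $V$. After adding a closed psc manifold to $V$, there is an oriented bordism $U$ from
$V$ to $X$ relative to the boundary.

We now argue as in \cite{GL}. By interior surgeries we arrange that $U$ is simply connected and that $w_2$ is
injective on $\pi_2(U)$. Then $(U,X)$ is $2$-connected. So $X$ arises from $V$ by interior surgeries of
codimension at least three, and $\bar g$ extends to a psc metric on $X$. By Lemma \ref{lem:quot}, $g$ extends to
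an invariant psc metric on $P$.
\end{proof}

\section{General circle actions}\label{sec:general}

We first remove the large isotropy groups. An induction over slice types was used for this purpose in \cite{KY}
and \cite{W2}. We use instead a cutting construction in the manner of Lerman \cite{Le}, which needs no complex
structures.

\begin{theorem}\label{thm:bord}
Every closed admissible $S^1$-manifold of dimension at least six is admissibly bordant to a manifold with an
invariant psc metric.
\end{theorem}

\begin{proof}
Let $m$ be the largest order of a finite isotropy group of $M$. We use induction on $m$. By Proposition
\ref{prop:two} we may assume that $m\geq3$. Let $F$ be the union of the components of $M^{\Z_m}$ which are not
fixed by $S^1$, and let $\nu$ be its normal bundle. The isotropy groups on $F$ are $\Z_m$ and $S^1$. Over a fixed
point, $\nu$ has a complex structure for which all weights $a$ satisfy $0<a<m$.

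Write $\varphi_t$, $t\in\R/2\pi\Z$, for the action on $\nu$, and put $\gamma=\varphi_{2\pi/m}$. This is an orthogonal
endomorphism of $\nu$ without the eigenvalue $1$. So $-\gamma=\exp(2\pi\xi/m)$ for a unique skew-symmetric
endomorphism $\xi$ with eigenvalues $ib$, $|b|<m/2$. Here $2b\in\Z$, and $\xi$ commutes with $\varphi$. Define
\[
\psi_s=\varphi_{2s/m}\circ\exp(-2s\xi/m).
\]
Then $\psi_\pi=-1$, so $\psi$ is a circle action on $\nu$. On a weight space of weight $a$ over a fixed point we have
$b=a-m/2$, so $\psi$ has weight one there. At the other points of $F$ its isotropy group is $\{\pm1\}$. Hence $\psi$
acts freely on $S(\nu)$.

Let $\psi$ act on $\C$ with weight one, and let $\varphi$ act trivially on $\C$. Put
\[
E=(S(\nu)\times D^2)/\psi,\qquad\hat M=S(\nu\oplus\C)/\psi=D(\nu)\cup E,
\]
and let $M_1$ be $M$ with $D(\nu)$ replaced by $E$. These are $S^1$-manifolds through $\varphi$. Gluing $M\times I$
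and $\hat M\times I$ along $D(\nu)$ shows that $M$ is equivariantly bordant to $M_1\amalg\hat M$, with suitable
orientations. The sphere bundle $S(\nu\oplus\C)$ has a fibre metric invariant under $\varphi$ and $\psi$. So $\hat M$
has an invariant psc metric by Lemma \ref{lem:quot}.

It remains to check that all finite isotropy groups in $E$ have order less than $m$, and that $E$ has no fixed
component of codimension two. Off the zero section $S(\nu)/\psi$, the isotropy groups are those of $S(\nu)$. These
are finite of order less than $m$. On the zero section $\varphi_t$ acts as $\exp(t\xi)$. Let $v\in S(\nu)$ lie over
$x\in F$.
\begin{itemize}
\item If $x$ is not a fixed point, then $t$ fixes $[v]$ exactly when $\exp(t\xi)v=\pm v$. So either $\xi v=0$ and $[v]$
is fixed, or the isotropy group lies in $\Z_{|2b|}$ for some $b\neq0$.
\item If $x$ is a fixed point, then either $v$ lies in one weight space and $[v]$ is fixed, or the isotropy group lies
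in $\Z_{|a-a'|}$ for two different weights $a,a'$.
\end{itemize}
In both cases the finite groups have order less than $m$.

A fixed component of codimension two would be a whole component of the zero section. Then $\xi=0$ and $\gamma=-1$ over a
component of $F$. This is impossible, because the action is effective and $m\geq3$. So the bordism is admissible, and
the induction hypothesis applies to $M_1$.
\end{proof}

To pass from the bordism class to the manifold we use Hanke's bordism principle.

\begin{theorem}[{\cite[Theorem A]{Ha}}]\label{thm:hanke}
Let $Z$ be a compact connected oriented $G$-bordism between closed $G$-manifolds $X$ and $Y$. Assume that the
cohomogeneity of $Z$ is at least six, that $Y_{\max}\to Z_{\max}$ is a $2$-equivalence, and that each singular stratum
of codimension two in $Z$ meets $Y$. If $X$ has an invariant psc metric, then so has $Y$.
\end{theorem}

The last hypothesis is arranged by adding strata to $Y$ and removing them afterwards. This idea is also taken from
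\cite{Ha}.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented effective $S^1$-manifold of dimension $n\geq6$. If $M_{\max}/S^1$ is simply
connected and not spin, then $M$ has an invariant psc metric.
\end{theorem}

\begin{proof}
If some fixed point component has codimension two, this is \cite[Theorem 1.1]{W1}. Otherwise Theorem \ref{thm:bord}
gives an admissible bordism $Z$ from a psc manifold to $M$.

Consider the finitely many singular strata of codimension two in $Z$ which miss $M$. The $k$-th of them has finite
isotropy $\Z_{m_k}$, and an orbit in it has a neighbourhood $(S^1\times_{\Z_{m_k}}D^2)\times D^{n-2}$. Glue a free solid
torus to $S^1\times_{\Z_{m_k}}D^2$ to obtain a closed $3$-manifold $L_k$ with orbit space $S^2$. Form the equivariant
interior connected sum of $Z$ and $L_k\times D^{n-2}$ along exceptional orbits. The stratum now meets the new boundary
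component $L_k\times S^{n-3}$. Also add a disjoint copy of $L_0\times D^{n-2}$, where $L_0=S^3$ has the Hopf action.
Join all new boundary components to $M$ by handles $S^1\times D^1\times D^{n-1}$. We get a bordism, still called $Z$,
from a psc manifold to
\[
Y=M\,\#\,(L_0\times S^{n-3})\,\#\,(L_1\times S^{n-3})\,\#\cdots,
\]
where the sums are taken along principal orbits. Every singular stratum of codimension two in $Z$ meets $Y$.

The space $Y_{\max}/S^1$ is simply connected. The summand $L_0\times S^{n-3}$ makes the orbits null-homotopic, so
$Y_{\max}$ is simply connected too. Let $c$ be the Euler class modulo two of the circle bundle $Y_{\max}\to Y_{\max}/S^1$.
The class $w_2(Y_{\max}/S^1)$ is non-zero on the summand coming from $M$, and it differs from $c$ on the summand
$S^2\times S^{n-3}$ coming from $L_0$. By the Gysin sequence, $Y_{\max}$ is not spin.

By equivariant surgeries in the interior of $Z_{\max}$ we make $Z_{\max}/S^1$, and hence $Z_{\max}$, connected and simply
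connected. An element of $\pi_2(Z_{\max})$ on which $w_2$ vanishes is represented by an embedded sphere in
$Z_{\max}/S^1$ with trivial normal bundle and trivial circle bundle. So finitely many further equivariant surgeries make
$w_2$ injective on $\pi_2(Z_{\max})$. Then $Y_{\max}\to Z_{\max}$ is a $2$-equivalence. By Theorem \ref{thm:hanke}, $Y$
has an invariant psc metric.

Lemma \ref{lem:refill}, with $S=S^{n-3}$, allows us to replace each $L_k$, including $L_0$, by $S^1\times S^2$. So the sum
of $M$ with several copies of $S^1\times S^2\times S^{n-3}$ has an invariant psc metric. Equivariant surgeries on the
submanifolds $S^1\times S^2\times\mathrm{pt}$ give back $M$. They have codimension $n-3\geq3$, so Theorem \ref{thm:GL}
finishes the proof.
\end{proof}

\begin{cor}\label{cor:main}
Let $M$ be a closed simply connected effective $S^1$-manifold of dimension at least six, in which no stratum with finite
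isotropy has codimension two. If $M$ is not spin, or if the action is of odd type, then $M$ has an invariant psc metric.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{W1} we may assume that no fixed point component has codimension two. Then all singular strata have
codimension at least four. So $M_{\max}$ and $M_{\max}/S^1$ are simply connected. A spin structure on $M_{\max}/S^1$ would
pull back to a spin structure on $M_{\max}$ to which the action lifts. Both the structure and the lift would extend to
$M$, contrary to the assumption. So Theorem \ref{thm:main} applies.
\end{proof}

\section{Simply connected manifolds without invariant metrics}\label{sec:example}

Lemma \ref{lem:cone} also gives an obstruction. An orbifold with positive scalar curvature keeps this property when a cone
angle is increased from $2\pi/3$ to $\pi$. This change can turn a trivial orbifold fundamental group into an infinite one.

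\begin{theorem}\label{thm:example}
For each $n\geq6$ there is a closed simply connected non-spin $S^1$-manifold of dimension $n$, with isotropy groups $1$ and
$\Z_3$, which has no invariant psc metric.
\end{theorem}

\begin{proof}
Put $d=n-1$. Let $A\subset SO(d)$ be the group of diagonal matrices, and let $\Gamma=\Z^d\rtimes A$. This group is generated
by finitely many involutions $\gamma_k$ with non-trivial image in $A$. One can take the elements $(0,a)$ with $a\neq1$, and
the elements $(e_i,a)$ with $ae_i=-e_i$.

Let $D\subset T^d$ be a union of unknotted spheres $S^{d-2}$ in disjoint balls, one for each $\gamma_k$. The group
$\pi_1(T^d\setminus D)$ is the free product of $\Z^d$ and the free group on the meridians. Map it onto $\Gamma$ by the
inclusion on $\Z^d$ and by sending the meridians to the $\gamma_k$. Kill the kernel by finitely many surgeries on circles
in $T^d\setminus D$. We obtain a closed oriented manifold $X_1\supset D$ with $\pi_1(X_1\setminus D)=\Gamma$.

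Let $\sigma$ be a transverse section of a complex line bundle $H\to X_1$ with zero set $D$. Put
\[
M_1=\{(p,z)\in S(H)\times\C:\sigma=z^3p\},\qquad\lambda\cdot(p,z)=(\lambda^{-3}p,\lambda z).
\]
This closed $S^1$-manifold has orbit space $X_1$. The isotropy group is $\Z_3$ over $D$ and trivial elsewhere. Let $N$ be the
non-trivial $S^{d-2}$-bundle over $S^2$, let $S^3$ carry the Hopf action, and put
\[
M=M_1\,\#\,(S^3\times S^{d-2})\,\#\,(S^1\times N),\qquad X=M/S^1 .
\]
The last summand makes $M$ non-spin. The middle one makes the principal orbits null-homotopic in $M_{\max}$, so
$\pi_1(M_{\max})=\Gamma$. The meridians of the exceptional strata represent the elements $\gamma_k^3=\gamma_k$, up to
conjugacy. Hence $M$ is simply connected.

The homomorphism $\Gamma\to A$ defines a covering $\tilde X\to X$, branched with index two along $D$. The closed manifold
$\tilde X$ has fundamental group $\Z^d$, so it maps to $T^d$. Up to simply connected summands, it arises from $|A|$ copies of
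$T^d$ by surgeries of dimensions zero and one over $T^d$. Each copy is mapped by a matrix in $A$, which has determinant one.
So the map has degree $|A|\neq0$. By the theorem of Schoen and Yau, $\tilde X$ has no psc metric; see \cite{SY1} for $d\leq7$
and \cite{SY2} for all $d$.

Suppose that $M$ had an invariant psc metric. By \eqref{eq:scal} we would get a pair $(g_X,f)$ with $\cS>0$ on the orbifold
$X$ with isotropy $\Z_3$ along $D$. Lemma \ref{lem:cone} changes the isotropy to $\Z_2$. The new pair lifts to a smooth pair on
$\tilde X$ with $\cS>0$. Lemma \ref{lem:quot}(1), applied to $S^1\times\tilde X$, then gives a psc metric on $\tilde X$. This
is a contradiction.
\end{proof}

\end{document}
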